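% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\baselineskip=15pt
\font\bigrm=cmr12
\font\headbf=cmbx10 at 11pt
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\proof#1.{\noindent{\it #1}.\enskip}
\def\done{\quad\hfill\rlap{$\sqcup$}$\sqcap$\par\medskip}

\centerline{\bigrm A Simplicial Proof that the Cyclic Cycle Complex is Contractible}
\vskip 12mm

In [H] Hatcher attached a simplicial complex $C_x(S)$ to each nonzero homology class $x$ of a
closed oriented surface $S$ and showed that it is contractible. His proof for general $x$ extends
a family of smooth maps $S\to S^1$ over a disk, converts it to a family of weighted curve systems
by Sard's theorem and a partition of unity, and then removes unwanted curves by a flow on the
weights, deforming the maps to match. This note gives a proof with no weights, families or flows.
We write the inclusion of any finite subcomplex $K$ as a composition
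$$K\longrightarrow\R^N\longrightarrow C_x(S)$$
of two simplicial maps. Both are given explicitly on vertices, so no question of continuity arises.

The closest earlier arguments are the second proof in [H] and the proof by Bestvina, Bux and
Margalit [BBM] for a smaller complex, reworked in [HM] and [P]. From these we take the use of
geodesic representatives and of level sets of circle-valued maps, and the idea that linearity is
the source of contractibility. Related complexes are treated in [S] and [Hae] by the method of
[PS], using the infinite cyclic cover.

We first recall the complex. Throughout, $S$ is connected and $x\in H_1(S;\Z)$ is nonzero.
A {\it cycle\/} is a nonempty closed oriented $1$-dimensional submanifold of $S$. Each of its
curves has a positive and a negative side, named so that the curve occurs with a minus sign in the
boundary of a subsurface lying on its positive side. A component of $S-c$ is a {\it sink\/} of the
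cycle $c$ if it abuts only positive sides of curves of $c$, and a {\it source\/} if it abuts only
negative sides. These are the null cobordisms of [H], and $c$ is {\it reduced\/} if it has none of
either kind. No curve of a reduced cycle bounds a disk, since an innermost such disk would be a
sink or a source.

A {\it cycle of cycles\/} is a sequence of disjoint cycles $c_0,\ldots,c_k$, indexed modulo $k+1$,
dividing $S$ into compact pieces $C_0,\ldots,C_k$, possibly disconnected, with
$\partial C_i=c_{i+1}-c_i$. Thus $C_i$ lies on the positive side of $c_i$ and on the negative side
of $c_{i+1}$. A vertex of $C_x(S)$ is an isotopy class of reduced cycles representing $x$, and a
simplex is a set of vertices that can be represented by a cycle of cycles. It does no harm to let
some of the $c_i$ be isotopic, because a nonempty subsequence of a cycle of cycles is again a cycle
of cycles.

\proclaim Theorem. For every nonzero $x\in H_1(S;\Z)$ the complex $C_x(S)$ is contractible.

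The map from Euclidean space will come from two lemmas. The first replaces the continuous draining
processes of [BBM] and [H]. Its point is that the terms of a cycle of cycles can be reduced
separately, each without reference to the others.

\proclaim Lemma 1. Each cycle $c$ representing $x$ has a reduced subcycle $\overline c$
representing $x$, whose isotopy class depends only on that of $c$, with the following properties.
If $c$ is reduced then $\overline c=c$, and if $c_0,\ldots,c_k$ is a cycle of cycles then so is
$\overline c_0,\ldots,\overline c_k$.

\proof Proof. Let $R$ be the closure of the union of the sinks of $c$. Then $c'=c+\partial R$ is
the subcycle obtained by erasing all curves that border sinks. It represents $x$, so it is
nonempty. We claim that this operation takes a cycle of cycles $c_0,\ldots,c_k$ to a cycle of
cycles. We may assume $k>0$. Writing $R_i$ for the subsurface $R$ belonging to $c_i$, we have
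$$R_i\subset C_i\cup R_{i+1}.\eqno(1)$$
Indeed, let $P$ be a sink of $c_i$ and let $Q$ be a component of $P-C_i$. The points of $P$ near
$c_i$ are on its positive side and hence in $C_i$, so the frontier of $Q$ lies in $c_{i+1}$. Since
$C_i$ contains $c_{i+1}$ together with its negative side, $Q$ is a sink of $c_{i+1}$.

Now consider the $2$-chains
$$C'_i=C_i-R_i+R_{i+1},$$
which are integer combinations of the regions into which $c_0\cup\cdots\cup c_k$ divides $S$. Their
coefficients are nonnegative by (1), and their sum is $S$. So each region occurs in exactly one
$C'_i$, with coefficient $1$. As $\partial C'_i=c'_{i+1}-c'_i$, the claim follows.

Reversing the orientations of all curves and the order of the $c_i$ gives the same claim for
sources. Starting from $c$, apply the operations for sinks and for sources alternately. The
resulting decreasing sequence of subcycles is eventually constant, and we take $\overline c$ to be
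its final value. \done

Next we describe cycles by lattice points. Let $T$ be a smooth triangulation of $S$ with vertex set
$V$. For a cycle $c$ that misses $V$ and is transverse to the edges, let $\omega_c(e)$ be the
signed number of times the oriented edge $e$ crosses $c$, a crossing toward the positive side
counting $+1$. This is a cocycle Poincar\'e dual to $c$. Fix an integer cocycle $\beta$ dual to
$x$. Then $c$ represents $x$ exactly when
$$\omega_c=\beta+\delta u$$
for some $u\in\Z^V$. We call $u$ a {\it height function\/} for $c$. It is unique up to adding a
constant. Call $c$ {\it taut\/} if each of its curves meets some edge, and the crossings along any
one edge all have the same sign.

We give $\R^V$ its standard triangulation [F], in which each unit cube is divided into simplices
according to the order of the coordinates. The vertex set is $\Z^V$, and the simplices are the sets
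of lattice points that can be listed so that, coordinatewise,
$$u_0\ge u_1\ge\cdots\ge u_k\ge u_0-1.\eqno(2)$$
The next lemma combines the classical coordinates for normal curves with a level set construction
like the one used to subdivide cells in [HM, \S2].

\proclaim Lemma 2. Each $u\in\Z^V$ is a height function for a taut cycle $c(u)$, unique up to
isotopy. If $u_0,\ldots,u_k$ satisfy {\rm(2)} then $c(u_0),\ldots,c(u_k)$ can be chosen to form a
cycle of cycles.

\proof Proof. A taut cycle $c$ meets each triangle in arcs. No arc has both ends on one side, since
these would be crossings of opposite sign, so each arc cuts off a corner. The numbers of arcs at
the three corners are determined by their pairwise sums, which are the numbers $|\omega_c(e)|$ for
the three sides, and the signs of the $\omega_c(e)$ determine the orientations. This proves
uniqueness.

It remains to prove the second statement, since existence is its case $k=0$. Let $w\in\R^V$ be the
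average of $u_0,\ldots,u_k$ and let $\theta_i=(i+{1\over2})/(k+1)$. At a vertex $p$, condition (2)
says that for some $j\le k$ the last $j$ of the numbers $u_i(p)$ equal $u_0(p)-1$ and the others
equal $u_0(p)$. Hence $w(p)-\theta_i=u_0(p)-(i+j+{1\over2})/(k+1)$. This is not an integer, and
rounding it up gives
$$\lceil w(p)-\theta_i\rceil=u_i(p)\qquad(0\le i\le k).\eqno(3)$$

Since $\beta$ is an integer cocycle, there is a map $f\colon S\to\R/\Z$, affine on each triangle,
whose restriction to each edge $e$ from $p$ to $q$ lifts to the linear path from $w(p)$ to
$w(q)+\beta(e)$. Let $c_i=f^{-1}(\theta_i)$, with its positive side in the direction of increasing
$f$. This misses $V$ and meets the triangles in straight segments. Its crossings with $e$ all have
the same sign, and by (3) their signed number is $\beta(e)+u_i(q)-u_i(p)$. So after its corners are
rounded, $c_i$ is a taut cycle with height function $u_i$. The pieces
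$C_i=f^{-1}[\theta_i,\theta_{i+1}]$, where $\theta_{k+1}=\theta_0+1$, make $c_0,\ldots,c_k$ a cycle
of cycles. \done

\proof Proof of the Theorem. By the two lemmas, for any triangulation $T$ the formula
$$r(u)=\overline{c(u)}$$
defines a simplicial map $r\colon\R^V\to C_x(S)$. In particular $C_x(S)$ is nonempty. Given a
finite subcomplex $K$, we will find a triangulation $T$ and a simplicial map $s\colon K\to\R^V$
such that $rs$ is the inclusion. Then every map of a sphere to $C_x(S)$ is nullhomotopic, and
$C_x(S)$ is contractible by Whitehead's theorem.

Parallel curves in a reduced cycle have parallel orientations, for otherwise the annulus between
two adjacent ones would be a sink or a source. On the torus this forces $C_x(S)$ to be a point, and
the sphere has no nonzero classes, so we may assume that $S$ has a hyperbolic metric. We use a
standard fact about any finite system of disjoint simple closed curves, none bounding a disk (see
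[FM, Chapters 1 and 2]): the geodesics homotopic to these curves are simple, any two of them are
equal or disjoint, and an isotopy of $S$ takes the curves to parallel copies of their geodesics,
as close to them as we like.

For a vertex $v$ of $K$ let $g_v$ be the union of its geodesics. Choose $T$ to have geodesic edges,
with its vertices off the finitely many $g_v$, and so fine that each edge meets each $g_v$ at most
once. Represent $v$ by parallel copies of its geodesics, close enough to cross the edges just as
the geodesics do. Copies of the same geodesic have parallel orientations, so this representative is
taut. Its cocycle is the sum of the cocycles of the oriented geodesics, with multiplicities, and so
depends only on $v$. Fix $p_0\in V$ and let $s(v)\in\Z^V$ be the height function of this
representative that vanishes at $p_0$. By the uniqueness in Lemma 2 the cycle $c(s(v))$ represents
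$v$. It is therefore already reduced, and $rs(v)=v$.

To see that $s$ is simplicial, represent a simplex of $K$ by a cycle of cycles $c_0,\ldots,c_k$,
and isotope the union of these cycles close to its geodesics, so that each $c_i$ is a
representative of the kind just used. Renumber cyclically so that $p_0\in C_k$, and let $v_i$ be
the class of $c_i$. Let $\chi_i\in\Z^V$ be the characteristic function of $V\cap C_i$. An edge
enters $C_i$ when it crosses $c_i$ positively and leaves when it crosses $c_{i+1}$ positively, and
negative crossings do the reverse, so $\delta\chi_i=\omega_{c_i}-\omega_{c_{i+1}}$. It follows that
$$s(v_i)-s(v_{i+1})=\chi_i\qquad(0\le i<k),$$
since the two sides have the same coboundary and both vanish at $p_0$. The functions $\chi_i$ are
nonnegative and $\chi_0+\cdots+\chi_{k-1}\le1$. Hence $s(v_0),\ldots,s(v_k)$ satisfy (2), and they
span a simplex of $\R^V$. \done

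\vskip 1cm
\leftline{\headbf References}\medskip
\parindent 45pt

\item{[BBM]} M. Bestvina, K.-U. Bux, D. Margalit, The dimension of the Torelli group.
J. Amer. Math. Soc. 23 (2010) 61--105.

\item{[FM]} B. Farb, D. Margalit, A Primer on Mapping Class Groups. Princeton University Press, 2012.

\item{[F]} H. Freudenthal, Simplizialzerlegungen von beschr\"ankter Flachheit.
Ann. of Math. 43 (1942) 580--582.

\item{[Hae]} T. Haettel, A link condition for simplicial complexes, and CUB spaces. arXiv:2211.07857.

\item{[H]} A. Hatcher, The cyclic cycle complex of a surface. arXiv:0806.0326.

\item{[HM]} A. Hatcher, D. Margalit, Generating the Torelli group. arXiv:1110.0876.

\item{[PS]} P. Przytycki, J. Schultens, Contractibility of the Kakimizu complex and symmetric
Seifert surfaces. arXiv:1004.4168.

\item{[P]} A. Putman, The complex of cycles on a surface (after Bestvina--Bux--Margalit). Notes,
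{\tt www3.nd.edu/\char126 andyp/notes/CycleComplex.pdf}

\item{[S]} J. Schultens, Kakimizu complexes of surfaces and 3-manifolds. arXiv:1401.2111.

\end
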